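\documentclass{amsbook}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{main}{MAIN THEOREM}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\inv}{{\sim}}

\begin{document}
\frontmatter
\title{Rank One Groups with a Central Jordan Root Subgroup}
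\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E42, 20G15, 17C50, 17B60}
\keywords{Rank one groups, Moufang sets, cubic action, Jordan division algebras, structurable algebras}

\begin{abstract}
Let $G=\langle A,B\rangle$ be a rank one group. Suppose that $Z(A)$ is a root subgroup given by a finite-dimensional Jordan division algebra over an infinite field of characteristic not $2$ or $3$, and that the Hua subgroup acts linearly on it. We prove that $G$ is the rank one group of a structurable division algebra. No module for $G$ is given, and nothing is assumed about $A/Z(A)$, not even nilpotency. This yields an internal characterisation of the simple algebraic groups of relative rank one over these fields. The proof constructs a module on which $Z(A)$ acts cubically. We classify the rank one groups with such a module without any finiteness condition.
\end{abstract}
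\maketitle
\mainmatter

\chapter{Introduction}

We work with Timmesfeld's abstract rank one groups \cite{T1}, but omit his requirement that the unipotent subgroups be nilpotent.

\begin{definition}
Let $G$ be generated by two distinct non-trivial subgroups $A$ and $B$. We call $G$ a \textit{rank one group} with \textit{unipotent subgroups} $A$ and $B$ if
\[
\{B^a\mid 1\ne a\in A\}=\{A^b\mid 1\ne b\in B\}.
\]
\end{definition}

The group $G/Z(G)$ acts faithfully and doubly transitively on the conjugates of $A$, and $A$ is regular on those different from $A$. These permutation groups are the little projective groups of Tits' \textit{Moufang sets}. The group $G$ is \textit{proper} if the action is not sharply $2$-transitive. The central problem of the subject is the following, see \cite[Conjecture 1.2]{G1}.

\begin{conjecture}\label{conj}
Every proper rank one group with nilpotent unipotent subgroups is algebraic, classical or of mixed type.
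\end{conjecture}

Away from characteristics $2$ and $3$ the expected answer has a uniform description. Boelaert, De Medts and Stavrova \cite{BDS} showed that the known examples come from structurable division algebras. We call such rank one groups \textit{structurable}, see Definition \ref{struct}.

The finite case was settled by Hering, Kantor and Seitz \cite{HKS} and Shult \cite{Sh}. For infinite groups, two kinds of results are closest to ours. The first kind assumes that $A$ is abelian. A proper $G$ is then special by Segev's theorem \cite{Se}. Under further conditions it is known to come from a Jordan division algebra: De Medts and Weiss \cite{DW} treat abelian Hua subgroups, and Gr\"uninger \cite{G2} imposes a finiteness condition. The second kind assumes that a module is given. Timmesfeld \cite{T2} determined the groups with a quadratic module, and Gr\"uninger \cite{G1} studied those with a cubic module. For non-abelian $A$, the work \cite{G1} first finds a special root subgroup of $Z(A)$, which defines the quadratic kernel. It then uses the module to recover the rest of $G$.

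We show that, in finite dimension, such a root subgroup is enough and the module is not needed. Write $H=N_G(A)\cap N_G(B)$ for the Hua subgroup.

\begin{definition}\label{kernel}
A \textit{kernel} of $G$ is a non-trivial $H$-invariant special root subgroup $J\le Z(A)$. It is a \textit{Jordan kernel over a field $k$} if $J$ is a Jordan division algebra over $k$, the Moufang set induced on $J$ is the Moufang set of this algebra, and $H$ acts $k$-linearly on $J$.
\end{definition}

\begin{main}\label{M1}
Let $k$ be an infinite field of characteristic not $2$ or $3$. If a rank one group $G$ has a finite-dimensional Jordan kernel $J$ over $k$, then $G$ is structurable. In particular, $A$ is nilpotent of class at most $2$, $J=Z(A)$, and $G/Z(G)$ is simple.
\end{main}

There is no hypothesis on $A/J$, and $G$ need not be a linear group. The main step is to construct a module to which the next theorem applies. There only the kernel has to act cubically, and no dimension is restricted.

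\begin{main}\label{M2}
Let $J$ be a kernel of a rank one group $G$ which is a vector space over a prime field $\FF$ of characteristic not $2$ or $3$. If $J$ acts faithfully on an $\FF G$-module $V$ with $[V,J,J,J]=0$, then $G$ is structurable.
\end{main}

We obtain a characterisation of the algebraic groups of relative rank one which treats classical and exceptional types alike. The $\mu$-maps are recalled in Chapter 2, and $1$ denotes the identity element of $J$.

\begin{main}\label{M3}
For a rank one group $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] The Moufang set of $G$ is that of an absolutely simple algebraic group of relative rank one over an infinite field of characteristic not $2$ or $3$.
\item[(b)] $G$ has a finite-dimensional Jordan kernel $J$ over an infinite field $k$ of characteristic not $2$ or $3$, and $A/J$ is generated by finitely many orbits of $\langle\mu_1^{-1}\mu_{\lambda 1}\mid\lambda\in k^*\rangle$.
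\end{enumerate}
\end{main}

In two cases the Jordan structure can be dropped from the hypotheses.

\begin{coro}\label{cor}
Suppose that $Z(A)$ is an infinite root subgroup without elements of order $2$ or $3$ whose Moufang set is proper. Then $G$ is structurable if
\begin{enumerate}
\item[(a)] $H$ induces an abelian group on $Z(A)$, or
\item[(b)] $Z(A)$ is torsion-free and has finite dimension over a subfield of $\End_H(Z(A))$.
\end{enumerate}
\end{coro}

We do not prove Conjecture \ref{conj} in full. The existence of a kernel is a hypothesis throughout, and characteristics $2$ and $3$ are not treated.

The paper is arranged as follows. Chapter 2 collects known facts. Chapter 3 derives a functional equation for the $\mu$-maps along a coset of $J$. In Chapters 4 and 5 we deduce that the Hua maps, restricted to $J$, are polynomials of degree at most $2$ on each coset. Chapter 4 compares traces to first order, an idea familiar from Carayol's lemma \cite{Ca} on deformations of representations. Chapter 5 treats the case that $J$ is a field. Chapter 6 proves Main Theorem \ref{M2}, using a decomposition under $\mathfrak{sl}_2$ as in Allison's work \cite{A1}. The remaining proofs are completed in Chapter 7.

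\subsection*{Notation}
\begin{itemize}
\item Maps act on the right, and $g^h=h^{-1}gh$.
\item For an additive group $U$, not necessarily abelian, $U^\#=U\setminus\{0\}$.
\item In a Lie algebra, $y\ad x=[y,x]$. The series $\exp x$ and $\log(1+x)$ are used only when $x^5=0$, and are truncated after degree $4$.
\item For a map $r$ between abelian groups, $(\Delta_er)(z)=r(z+e)-r(z)$. We say that $r$ has \textit{degree at most $2$} if all $\Delta_{e_1}\Delta_{e_2}\Delta_{e_3}r$ vanish.
\end{itemize}

\chapter{Preliminaries}

\section{Moufang sets}

We use the notation of \cite{DS2}. The set of conjugates of $A$ is written as $X=U\cup\{\infty\}$, where $(U,+)\cong A$. The group $A$ fixes $\infty$ and consists of the maps $\alpha_a:x\mapsto x+a$, and $B$ fixes $0$. We identify subgroups of $A$ with subgroups of $U$. The stabiliser of $0$ and $\infty$ is $H$, and $N$ denotes the stabiliser of the set $\{0,\infty\}$.

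For $a\in U^\#$ let $\gamma_a\in B$ be the element with $\infty\gamma_a=a$, and put
\[
\inv a=\infty\gamma_a^{-1},\qquad \mu_a=\alpha_a\gamma_a^{-1}\alpha_{\inv a}^{-1}.
\]
Then $\mu_a$ is the unique element of $B\alpha_aB$ in $N\setminus H$. We fix one $\mu$-map $\tau$. Then $\inv a=(-(a\tau^{-1}))\tau$, and on $X$ we have
\begin{equation}\label{basic}
\mu_{-a}=\mu_{\inv a}=\mu_a^{-1},\qquad \mu_{ah}=\mu_a^h,\qquad \mu_{an}=(\mu_a^{-1})^n
\end{equation}
for $h\in H$ and $n\in N\setminus H$. Our calculations rest on the following identities of De Medts and Segev.

\begin{theorem}[{\cite[Theorem 1.1]{DS1}}]\label{DS}
Let $a,b\in U^\#$ be distinct and $c=(a\tau^{-1}-b\tau^{-1})\tau$. Then
\[
c=(a-b)\mu_b+\inv b\qquad\text{and}\qquad \mu_c=\mu_{-b}\,\mu_{b-a}\,\mu_a .
\]
\end{theorem}

A subgroup $J\ne0$ of $U$ is a \textit{root subgroup} if $J^\#$ is invariant under the $\mu_z$ with $z\in J^\#$. We then choose $\tau$ among these maps. The root subgroup is \textit{special} if $\inv z=-z$ for all $z\in J^\#$. By \cite[Proposition 4.6]{DS1}, an abelian special root subgroup is a vector space over a prime field $\FF$, and for $x,z\in J^\#$ and $t\in\FF^*$ one has
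\begin{equation}\label{scalars}
z\mu_z=-z,\qquad (tx)\mu_z=t^{-1}(x\mu_z),\qquad x\mu_{tz}=t^2(x\mu_z).
\end{equation}

\section{Jordan kernels}

In this section and in Chapters 3--5 we assume the hypotheses of Main Theorem \ref{M1} and take $\tau=\mu_1$. Let $Q$ be the quadratic map of $J$. Put $Q_{x,y}=Q_{x+y}-Q_x-Q_y$ and $zV_{x,y}=yQ_{x,z}$. For $x\ne0$ we have the standard identities
\begin{equation}\label{jordan}
\begin{gathered}
Q_x^{-1}Q_{x,y}=V_{y,x^{-1}}=V_{x,\,yQ_x^{-1}},\\
Q_{x,y}Q_x^{-1}=V_{x^{-1},y},\qquad xV_{y,x^{-1}}=2y.
\end{gathered}
\end{equation}

The group $N=H\langle\tau\rangle$ acts on $J\cup\{\infty\}$. Let $\bar N$ and $\bar H$ be the groups induced by $N$ and $H$, and let $n(b)\in\bar N$ be induced by $\mu_b$. For $z\in J^\#$ we write $m(z)$ instead of $n(z)$. By \cite[Theorems 4.1 and 4.2]{DW}, $m(z)=m(-z)$ is the involution $x\mapsto -x^{-1}Q_z$. The restricted \textit{Hua maps} are
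\[
d(b)=\tau\mu_b|_J\in\GL_k(J)\quad(b\in U^\#),\qquad d(0)=0.
\]
Thus $d(z)=Q_z$ for $z\in J$.

Let $\Gamma$ be the inner structure group of $J$. It is generated by the maps $m(x)m(y)=Q_x^{-1}Q_y$. Since $Q_{x,1}$ is twice the multiplication by $x$, the centraliser of $\Gamma$ in $\End(J)$ is the centre $K$ of $J$, a finite extension field of $k$. By \eqref{basic}, $H$ normalises $\Gamma$ and hence $K$. We replace $k$ by the fixed field of $H$ in $K$. From now on \textit{$K/k$ is a Galois extension}.

\begin{lemma}\label{span}
If $J\ne K$, then the commutator subgroup $\Gamma'$ spans $\End_K(J)$ over $k$.
\end{lemma}

\begin{proof}
Over an algebraic closure $\bar k$ we have $J\otimes_k\bar k=\bigoplus J_i$, with simple Jordan algebras $J_i$ of dimension $\dim_KJ>1$. As $k$ is infinite, the Zariski closure $\mathbf\Gamma$ of $\Gamma$ is generated by the $Q_x$ with $x\in J\otimes_k\bar k$ invertible. So $\mathbf\Gamma=\prod\mathbf\Gamma_i$ with connected groups $\mathbf\Gamma_i\le\GL(J_i)$.

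A $\mathbf\Gamma_i$-invariant subspace of $J_i$ is an ideal, so $\mathbf\Gamma_i$ is irreducible. It is therefore reductive with scalar centre, and $\mathbf\Gamma_i'$ is irreducible too. Hence the $J_i$ are pairwise non-isomorphic simple $\mathbf\Gamma'$-modules. Since $\Gamma'$ is dense in $\mathbf\Gamma'$, it spans $\prod\End(J_i)=\End_K(J)\otimes_k\bar k$ over $\bar k$.
\end{proof}

\section{Structurable algebras}

Structurable algebras are taken over fields of characteristic not $2$ or $3$ and may have infinite dimension. For such an algebra $\cA$ put
\[
\{a,b,c\}=(a\bar b)c+(c\bar b)a-(c\bar a)b.
\]
It is a \textit{division algebra} if for each $a\ne0$ there is $\hat a$ with $\{a,\hat a,c\}=\{\hat a,a,c\}=c$ for all $c$.

Allison \cite{A2} attaches to $\cA$ a graded Lie algebra $\cK(\cA)=\bigoplus_{i=-2}^2\cK_i$. Here $\cK_{\pm1}$ are copies of $\cA$, and
\[
[[a_\pm,b_\mp],c_\pm]=\{a,b,c\}_\pm .
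\]
These products determine $\cK(\cA)$ among the $5$-graded Lie algebras which are generated by their odd part and whose even part acts faithfully on the odd part, see \cite[Theorem 7]{AF}.

\begin{definition}\label{struct}
A rank one group $G$ is \textit{structurable} if there are a structurable division algebra $\cA$ and an embedding of $G/Z(G)$ in $\mathrm{Aut}\,\cK(\cA)$ which maps $A$ onto $\exp\ad(\cK_1+\cK_2)$ and $B$ onto $\exp\ad(\cK_{-1}+\cK_{-2})$.
\end{definition}

For finite-dimensional $\cA$ this says that the Moufang set of $G$ is the Moufang set $\mathbb M(\cA)$ of \cite{BDS}. We need two further results, both in characteristic not $2$ or $3$.

\begin{theorem}[{\cite[Theorems 4.3.1 and 5.2.1]{BDS}}]\label{BDS}
The Moufang sets of the finite-dimensional central structurable division algebras over a field are exactly those of the absolutely simple algebraic groups of relative rank one over that field.
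\end{theorem}

\begin{theorem}[Elduque, Kamiya and Okubo \cite{EKO}]\label{EKO}
Let $\cA$ be a Kantor triple system with product $\langle a,b,c\rangle$, and suppose that some $x\in\cA$ satisfies $\langle x,x,c\rangle=c$ for all $c$. Then $\cA$ carries the structure of a structurable algebra with an automorphism $\sigma$ such that $\sigma^2=1$ and $\langle a,b,c\rangle=\{a,b\sigma,c\}$.
\end{theorem}

We only need the standard source of Kantor triple systems. If $\fl$ is a $5$-graded Lie algebra and $\mu$ is an involutory automorphism reversing the grading, then $\fl_1$ is such a system for every scalar multiple of the product $[[a,b\mu],c]$.

\chapter{A functional equation}

That $J$ is central and special allows us to apply Theorem \ref{DS} to one element in two ways.

\begin{lemma}\label{flip}
For $b\in U\setminus J$ and $z\in J^\#$ we have
\begin{align}
n(\inv b-z)&=n(b)^{-1}\,m(z)\,n(b+z)^{-1}\,n(b)\,m(z),\label{I}\\
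n(b\tau^{-1}-z^{-1})&=m(1)\,n(b)^{-1}\,n(b+z)\,m(z)\,m(1).\label{II}
\end{align}
\end{lemma}

\begin{proof}
Let $c=(b\tau^{-1}+z\tau^{-1})\tau=(z\tau^{-1}+b\tau^{-1})\tau$. Theorem \ref{DS} for the pairs $(b,-z)$ and $(z,\inv b)$ gives
\[
m(z)\,n(b+z)^{-1}\,n(b)=n(c)=n(b)\,n(\inv b-z)\,m(z).
\]
This proves \eqref{I}. Since $c\tau^{-1}=b\tau^{-1}-z^{-1}$, formula \eqref{II} follows from \eqref{basic}.
\end{proof}

Fix $b\in U\setminus J$. For $e\in J^\#$ put
\begin{equation}\label{T}
a=b+e,\qquad u=e\mu_b,\qquad v=e\mu_a,\qquad T_e=e+v-u\in J,
\end{equation}
and let $p=(a\tau^{-1}-b\tau^{-1})\tau$. Theorem \ref{DS} for $(a,b)$ and $(b,a)$ yields
\begin{equation}\label{p}
p=\inv b+u,\qquad \inv p=\inv a-v,\qquad n(p)=n(b)^{-1}m(e)\,n(a).
\end{equation}
In particular $p\notin J$. For $z\in J$ set $z_1=z$, $z_2=-u-z$ and $z_3=v-u-z$. Then
\begin{equation}\label{chain}
\inv b-z_1=p+z_2,\qquad \inv p-z_2=\inv a-z_3,\qquad a+z_3=b+T_e-z.
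\end{equation}
So three applications of \eqref{I} lead from $b+z$ back to the coset $b+J$. To state the result, put
\[
\Phi(z)=n(b+z)\,m(z)\in\bar H,\qquad P(x,y)=m(x)\,m(x+y)=Q_x^{-1}Q_{x+y}.
\]

\begin{prop}\label{reflection}
For all but finitely many $z\in J$,
\[
m(e)\,\Phi(T_e-z)^{-1}\,m(e)=L_e(z)\,\Phi(z)\,R_e(z),
\]
where
\begin{align*}
L_e(z)&=P(z-T_e,e)^{m(e)}\;P(z+u,-u)^{n(b)^{-1}},\\
R_e(z)&=P(z+u,-v)^{n(a)^{-1}m(e)}.
\end{align*}
\end{prop}

\begin{proof}
Assume that $z_1,z_2,z_3$ and $T_e-z$ are non-zero, and write $m_i=m(z_i)$. By \eqref{I} for $(b,z_1)$ and $(p,z_2)$,
\[
n(\inv p-z_2)=n(p)^{-1}m_2m_1\,n(b)^{-1}\,n(b+z)\,m_1\,n(b)\,n(p)\,m_2 .
\]
By \eqref{I} for $(a,z_3)$ and by \eqref{chain},
\[
n(b+T_e-z)^{-1}=m_3\,n(a)\,n(\inv p-z_2)\,m_3\,n(a)^{-1}.
\]
From \eqref{p} we have $n(a)n(p)^{-1}=m(e)n(b)$ and $n(b)n(p)=m(e)n(a)$. Hence
\[
n(b+T_e-z)^{-1}=m_3\,m(e)\,(m_2m_1)^{n(b)^{-1}}\,\Phi(z)\,m(e)\,(m_2m_3)^{n(a)^{-1}}.
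\]
Multiply on the left by $m(T_e-z)$ and conjugate by $m(e)$. The claim follows because
\[
m(T_e-z)m_3=P(z-T_e,e),\quad m_2m_1=P(z+u,-u),\quad m_2m_3=P(z+u,-v).\qedhere
\]
\end{proof}

We know nothing yet about the function $\Phi$, but $L_e$ and $R_e$ are rational in $z$. We next compute their expansions at infinity. Fix $w\in J^\#$ and put $y=-w^{-1}$.

\begin{lemma}\label{expansion}
Let $c\in J$ and $z=\lambda^{-1}w+c$. Then $L_e(z)$ and $R_e(z)$ are rational functions of $\lambda\in k$, regular at $\lambda=0$, and
\[
L_e(z)\equiv1+\lambda\ell_e,\qquad R_e(z)\equiv1+\lambda r_e\pmod{\lambda^2}.
\]
The maps $\ell_e,r_e\in\End_K(J)$ do not depend on $c$, and
\[
\ell_e+r_e=V_{s_e,\,e^{-1}},\qquad\text{where } s_e=y\bigl(Q_e+d(-b)-d(-b-e)\bigr).
\]
\end{lemma}

\begin{proof}
Write $W(x,x')=V_{x,x'^{-1}}$. For $x\in J^\#$, \eqref{jordan} gives
\[
P(z,x)=Q_{w+\lambda c}^{-1}\,Q_{w+\lambda(c+x)}\equiv1+\lambda W(x,w).
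\]
In the same way,
\[
P(z,x)^{m(1)}=Q_zQ_{z+x}^{-1}\equiv1-\lambda W(w\tau,x\tau).
\]
Every $h\in\bar H$ is $k$-linear and satisfies $P(z,x)^h=P(zh,xh)$. Hence $W(x,w)^h=W(xh,wh)$. It follows that
\[
P(z,x)^h\equiv1+\lambda W(xh,wh),\qquad P(z,x)^n\equiv1-\lambda W(wn,xn)
\]
for $h\in\bar H$ and $n\in\bar N\setminus\bar H$, and that these functions are rational in $\lambda$.

With $w'=w\,n(a)^{-1}$ we obtain
\[
\ell_e=W(w\,m(e),e)+W(w\,n(b)^{-1},e),\qquad r_e=W(e,w'm(e)).
\]
Since $(w'm(e))^{-1}=-w'Q_e^{-1}$, \eqref{jordan} shows that $r_e=-W(w',e)$. Finally, $w\,m(e)=yQ_e$, $w\,n(b)^{-1}=y\,d(-b)$ and $w'=y\,d(-b-e)$.
\end{proof}

\chapter{Rank one groups with non-commutative kernel}

In this chapter we assume $J\ne K$. Then $\dim_KJ\ge3$, because a unital Jordan algebra of dimension $2$ is associative.

\begin{lemma}\label{second}
For $b\in U\setminus J$ and $e\in J$, the image of
\[
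d(b+e)-2d(b)+d(b-e)-2Q_e
\]
is contained in $Ke$.
\end{lemma}

\begin{proof}
We keep the notation of Chapter 3 and prove the statement for $-b$. Consider triples $(\delta,L,R)$, where $\delta\in J$ and $L,R$ are $\bar H$-valued functions on $J$, defined up to finitely many arguments, such that
\begin{equation}\label{triple}
\Phi(z+\delta)=L(z)^{-1}\,\Phi(z)\,R(z)\quad\text{for almost all }z.
\end{equation}
They form a group under
\[
(\delta,L,R)(\delta',L',R')=\bigl(\delta+\delta',\ L(z)L'(z+\delta),\ R(z)R'(z+\delta)\bigr).
\]
Let $e,e'\in J^\#$, $\delta=T_{e'}-T_e$ and $g=m(e)m(e')$. Proposition \ref{reflection} for $(e,z)$ and $(e',z+\delta)$ gives two expressions for $\Phi(T_e-z)$. Comparing them, we see that
\[
\omega_{e,e'}=\bigl(\delta,\ L_e(z)^{-1}\,g\,L_{e'}(z+\delta),\ R_e(z)\,g\,R_{e'}(z+\delta)^{-1}\bigr)
\]
is such a triple. Let $\Omega$ be the group generated by all $\omega_{e,e'}$.

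Substitute $z=\lambda^{-1}w$ in $L$ and $R$ and expand modulo $\lambda^2$. By Lemma \ref{expansion} the result is unaffected by translations of $z$. We therefore obtain two homomorphisms
\[
\rho_L,\rho_R:\Omega\to\GL\bigl(J\otimes_kk[\lambda]/(\lambda^2)\bigr).
\]
They have the same reduction modulo $\lambda$. It sends $\omega_{e,e'}$ to $m(e)m(e')$, and so maps $\Omega$ onto $\Gamma$ and $\Omega'$ onto $\Gamma'$.

An element of $\Omega'$ has $\delta=0$. For such an element, \eqref{triple} says that $L(z)$ and $R(z)$ are conjugate in $\GL_k(J)$. So the rational functions $\tr L(\lambda^{-1}w)$ and $\tr R(\lambda^{-1}w)$ agree at infinitely many $\lambda\in k$ and are equal. Thus
\begin{equation}\label{trace}
\tr\rho_L(\omega')=\tr\rho_R(\omega')\quad\text{for all }\omega'\in\Omega'.
\end{equation}

Now fix $e\in J^\#$ and let $\omega_0=\omega_{e,-e}$. As $m(e)m(-e)=1$, we have
\[
\rho_L(\omega_0)=1+\lambda(\ell_{-e}-\ell_e),\qquad \rho_R(\omega_0)=1+\lambda(r_e-r_{-e}).
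\]
By Lemma \ref{expansion}, $\rho_R(\omega_0)-\rho_L(\omega_0)=\lambda C$, where
\[
C=V_{s,e^{-1}},\qquad s=s_e+s_{-e}=y\bigl(2Q_e+2d(-b)-d(-b-e)-d(-b+e)\bigr).
\]
Let $\omega\in\Omega$ and $\omega'\in\Omega'$ reduce to $g\in\Gamma$ and $g'\in\Gamma'$. Apply \eqref{trace} to $\omega_0^{-1}\omega_0^{\omega}\,\omega'$ and to $\omega'$, and subtract. This gives
\[
\tr\bigl((C^g-C)\,g'\bigr)=0 .
\]
Since $K/k$ is separable, the $k$-trace form on $\End_K(J)$ is non-degenerate. Lemma \ref{span} therefore yields $C^g=C$ for all $g\in\Gamma$. Hence $C\in K$, and $2s=eC\in Ke$ by \eqref{jordan}. As $y\in J^\#$ was arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{noncomm}
If $J\ne K$, then for every $b\in U$ the map $z\mapsto d(b+z)$ has degree at most $2$ on $J$.
\end{prop}

\begin{proof}
This is clear for $b\in J$. Otherwise fix $y\in J$ and put $r(z)=y(d(b+z)-Q_z)$. By Lemma \ref{second}, modulo $Ke_1+Ke_2$ we have
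\[
r(z+e_1+e_2)+r(z)\equiv 2\,r\bigl(z+\tfrac12(e_1+e_2)\bigr)\equiv r(z+e_1)+r(z+e_2).
\]
So $\Delta_{e_1}\Delta_{e_2}r$ takes its values in $Ke_1+Ke_2$. The values of $\Delta_{e_1}\Delta_{e_2}\Delta_{e_3}r$ therefore lie in all three subspaces $Ke_i+Ke_j$ with $i\ne j$. They vanish if $e_1,e_2,e_3$ are linearly independent over $K$.

Let the $e_i$ be arbitrary. As $K$ is infinite and $\dim_KJ\ge3$, we can write $e_i=x_i+x_i'$ in such a way that all eight triples with $i$-th entry $x_i$ or $x_i'$ are independent. The operator $\Delta_{e_i}$ lies in the ideal generated by $\Delta_{x_i}$ and $\Delta_{x_i'}$ in the commutative ring generated by the translations. Hence $\Delta_{e_1}\Delta_{e_2}\Delta_{e_3}r=0$.
\end{proof}

\chapter{Rank one groups with commutative kernel}

We now assume $J=K$. The elements of $\bar N$ have the form $x\mapsto\beta(x^\phi)^{\pm1}$ with $\beta\in K^*$ and $\phi\in\mathrm{Gal}(K/k)$, and $m(z)$ is the map $x\mapsto-z^2/x$. Let $\phi(c)$ be the field automorphism belonging to $n(c)$. We call $c\in U\setminus J$ \textit{linear} if $\phi(c)=1$, and then regard $d(c)$ as an element of $K^*$. For every $c\in U\setminus J$ put $\nu(c)=N_{K/k}(1\,d(c))$.

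For $b\in U\setminus J$ and distinct $s,t\in K$ set
\begin{gather*}
S_b=\{z\in K\mid b+z\text{ is linear}\},\qquad F_b(z)=d(b+z),\\
T_b(s,t)=s+t+(t-s)^{-1}\bigl(F_b(s)-F_b(t)\bigr).
\end{gather*}

\begin{lemma}\label{symmetry}
The reflection $z\mapsto T_b(s,t)-z$ preserves the set $S_b$ and the function $z\mapsto\nu(b+z)$. If $s,t\in S_b$, it also preserves the restriction of $F_b$ to $S_b$.
\end{lemma}

\begin{proof}
Maps $r_i:x\mapsto\beta_i/x$ over a field are involutions and satisfy $r_1r_2r_3r_1r_2=r_3$. So \eqref{I} shows that $d(\inv c-z)=d(c+z)$ whenever $c$ and $c+z$ are linear.

For arbitrary $c\in U\setminus J$, apply to \eqref{I} the homomorphism sending $x\mapsto\beta(x^\phi)^{\pm1}$ to the map $\xi\mapsto N_{K/k}(\beta)\xi^{\pm1}$ of $k^*$. This gives $\nu(\inv c-z)=\nu(c+z)$. Moreover $\phi(\inv c-z)$ is conjugate to $\phi(c+z)^{-1}$, so $\inv c-z$ is linear if and only if $c+z$ is. By \eqref{basic}, all these statements also hold for $z=0$.

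Now follow the three steps \eqref{chain}, with $b+s$ in place of $b$ and $e=t-s$. The element $T_e$ of \eqref{T} is then $T_b(s,t)-2s$. If $s,t\in S_b$, then $p$ is linear by \eqref{p}. The lemma follows.
\end{proof}

\begin{lemma}\label{onS}
If $S_b$ is infinite, then $F_b$ agrees on $S_b$ with a monic quadratic polynomial over $K$.
\end{lemma}

\begin{proof}
After translating $b$ by an element of $S_b$ we may assume $0\in S_b$. If $T_b(s,t)$ has a constant value $T$ for $s,t\in S_b$, then $F_b(t)=t^2-Tt+F_b(0)$ on $S_b$.

Otherwise two of the reflections of Lemma \ref{symmetry} compose to a translation by some $\delta\ne0$ which preserves $S_b$ and $F_b|_{S_b}$. For $s\in S_b$ we then have $T_b(s,s+\delta)=2s+\delta$. So $z\mapsto2s-z$ also preserves $S_b$ and $F_b|_{S_b}$, and in particular
\begin{equation}\label{double}
2s\in S_b\quad\text{and}\quad F_b(2s)=F_b(0)\qquad\text{for all }s\in S_b.
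\end{equation}

Let $b'=b\tau^{-1}$. By \eqref{basic} and \eqref{II}, $S_{b'}$ consists of $0$ and the elements $-1/s$ with $0\ne s\in S_b$, and
\[
F_{b'}(0)=\frac1{F_b(0)},\qquad F_{b'}(-1/s)=\frac{F_b(s)}{F_b(0)\,s^2}.
\]
Hence the conclusion of the lemma for $b'$ implies the conclusion for $b$. We may thus assume that \eqref{double} holds for both $b$ and $b'$.

Let $0\ne s\in S_b$. Then $-1/(2s)\in S_{b'}$, so $F_{b'}(-1/s)=F_{b'}(0)$. This means that $F_b(s)=s^2$. Applied to $2s$ it gives $4s^2=F_b(2s)=F_b(0)$, which is impossible for infinitely many $s$.
\end{proof}

\begin{prop}\label{comm}
If $J=K$, then for every $b\in U$ the map $z\mapsto d(b+z)$ is a quadratic polynomial over $K$.
\end{prop}

\begin{proof}
We may assume $b\notin J$. Suppose first that $S_b$ is Zariski dense in the $k$-vector space $K$. By Lemma \ref{onS}, $F_b$ agrees on $S_b$ with a polynomial $q(z)=z^2-Tz+\beta$. Let $s,t\in K$ be distinct. By Lemma \ref{symmetry},
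\[
N_{K/k}\bigl(q(T_b(s,t)-z)\bigr)=N_{K/k}\bigl(q(z)\bigr)
\]
for $z\in S_b$, and hence identically. Over $\bar k$ each side is a product of monic quadratic polynomials in separate variables, one for each embedding of $K$. Therefore $q(T_b(s,t)-z)=q(z)$, that is, $T_b(s,t)=T$.

For $t\in K$ and $s\in S_b\setminus\{t\}$ this reads
\[
(t-s)^{-1}F_b(t)=(t-s)^{-1}q(s)+s+t-T=(t-s)^{-1}q(t).
\]
For fixed $t$ the elements $(t-s)^{-1}$ are Zariski dense, so they span $K$ over $k$. Since $F_b(t)$ is $k$-linear, $F_b(t)=q(t)$. This proves the claim for $b$ and shows that $S_b=K$.

Now let $b\notin J$ be arbitrary. As $\mathrm{Gal}(K/k)$ is finite, some fibre of $z\mapsto\phi(b+z)$ is dense. After translating $b$ we may assume that this fibre contains $0$. By \eqref{II}, $S_{b\tau^{-1}}$ is then dense, and hence equal to $K$. So $b\tau^{-1}$ is linear, and so is $b$. The dense fibre is therefore $S_b$, and the first part applies.
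\end{proof}

\chapter{Cubic action of a kernel}

In this chapter we assume only the hypotheses of Main Theorem \ref{M2}. For $z\in J^\#$ put
\[
e_z=\log\alpha_z,\qquad f_z=\log\gamma_z\qquad\text{in }\End(V),
\]
and let $e_0=0$. The map $z\mapsto e_z$ is injective and $\FF$-linear. By \eqref{scalars}, $f_{tz}=t^{-1}f_z$ for $t\in\FF^*$.

\begin{lemma}\label{grading}
There is a grading $V=\bigoplus_{i=-2}^2V_i$ such that the following hold for all $z\in J^\#$.
\begin{enumerate}
\item[(a)] $e_z$ has degree $2$ and $f_z$ has degree $-2$. On $V_i$, the map $\eta=[e_z,f_z]$ acts as $-i$, and $\theta_t=\mu_z^{-1}\mu_{tz}$ acts as $t^i$ for $t\in\FF^*$.
\item[(b)] An endomorphism commuting with $e_z$ has no components of negative degree. One commuting with $f_z$ has none of positive degree.
\item[(c)] $H$ preserves the grading and $N\setminus H$ reverses it.
\end{enumerate}
\end{lemma}

\begin{proof}
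Fix $z$ and write $e=e_z$, $f=f_z$, $x_+(t)=\exp(te)$ and $x_-(t)=\exp(tf)$. Then $\mu_{tz}$ acts as $x_+(t)x_-(-t^{-1})x_+(t)$. By \eqref{scalars} it conjugates $x_+(s)$ to $x_-(-s/t^2)$. These are Steinberg's relations for $\SL_2(\FF)$. We claim that $V$ is a direct sum of copies of the standard simple modules of dimensions $1$, $2$ and $3$.

If $\FF=\mathbb Q$, compare coefficients of $t$ in
\[
e^{x_-(-1/t)}=-t^{-2}f^{x_+(-t)}.
\]
This shows that $(e,[e,f],f)$ is an $\mathfrak{sl}_2$-triple, and the claim follows from $e^3=f^3=0$.

If $\FF=\FF_p$, then $V$ is a module for $\SL_2(p)$ by \cite[\S6]{St}. Let $V'$ be a finite-dimensional indecomposable subquotient. The element $x_+(1)$ has no Jordan block of size $p$ on $V'$. So, by the Green correspondence, $V'$ stays indecomposable for the Sylow normaliser, and $x_+(1)$ has a single Jordan block. Thus $\dim V'\le3<p-1$. A non-split extension of two simple modules has dimension $p\pm1$, so $V'$ is simple. (See \cite[\S\S5, 7, 10]{Al} for these facts.) The claim follows.

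We obtain a grading, so far depending on $z$, for which (a) holds and which $\mu_z$ reverses. Statement (b) for $e$ follows from
\[
V_{\ge2}=Ve^2,\quad V_{\ge1}=Ve\cap\ker e,\quad V_{\ge0}=Ve+\ker e,\quad V_{\ge-1}=\ker e^2,
\]
and likewise for $f$.

Let $z'\in J^\#$. By (b), the components of $e_{z'}$ have degrees between $0$ and $4$. By \eqref{scalars}, $e_{z'}^{\theta_t}=t^2e_{z'}$. Since $|\FF|\ge5$, it follows that $e_{z'}$ has degree $2$. Similarly $f_{z'}$ has degree $-2$. So $[e_{z'},f_{z'}]$ commutes with $[e,f]$, and the gradings for $z$ and $z'$ have a common refinement $V=\bigoplus V_{ij}$.

By symmetry in $z$ and $z'$, each of $e,f,e_{z'},f_{z'}$ shifts $i$ and $j$ by the same amount. Thus $\bigoplus_{i-j=r}V_{ij}$ is invariant under $\mu_z$ and $\mu_{z'}$ for each $r$. The indices $i$ occurring in this sum form a set symmetric about $0$, and so do the indices $j$. Hence the sum is zero unless $r=0$. So the grading does not depend on $z$, and (c) follows.
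\end{proof}

The grading of $V$ induces one of $\End(V)$. An element $x$ of degree $j$ satisfies $[\eta,x]=jx$ and $x^{\theta_t}=t^jx$. Let $\fg$ be the $\FF$-span of all $e_z^g$ with $z\in J$ and $g\in G$.

\begin{lemma}\label{lie}
$\fg$ is a Lie algebra, and each $G$-submodule of $\fg$ is a graded ideal. Moreover $\fg=\bigoplus_{i=-2}^2\fg_i$ and $\fg_2=\{e_z\mid z\in J\}$.
\end{lemma}

\begin{proof}
For $x\in\End(V)$, the conjugate of $x$ by $\alpha_{tz}$ is a polynomial in $t$ of degree at most $4$, with linear coefficient $[x,e_z]$. As $|\FF|\ge5$, each $G$-submodule of $\End(V)$ is stable under $\ad e_z$, and hence under $\ad\fg$. In particular it is stable under $\ad\eta$. It is also stable under the $\theta_t$. Together these operators separate the degrees $-4,\dots,4$, so the submodule is graded.

The space $\fg$ is spanned by the $f_z$ and the $e_z^u$ with $u\in B$. Such a $u$ commutes with $f_z$, so it is the sum of an invertible component $u_0$ of degree $0$ and components of negative degree. Thus $e_z^u$ equals $e_z^{u_0}$ plus terms of degree less than $2$. Since $u_0$ commutes with $f_z$ and $\eta$, the element $e_z^{u_0}-e_z$ commutes with $f_z$. It has degree $2$, so it is zero by Lemma \ref{grading}(b). This determines $\fg_i$ for $i\ge2$, and $\tau$ interchanges $\fg_i$ and $\fg_{-i}$.
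\end{proof}

The Lie algebra $\fg$ is perfect, since $[\eta,e_z]=2e_z$, and its centre lies in $\fg_0$. So $\fl=\fg/Z(\fg)$ is $5$-graded and has trivial centre. We keep the notation $\eta,e_z,f_z$ in $\fl$.

The subspace $\fl_2g$ depends only on the point $\infty g$. Distinct points give distinct subspaces, because $\fl_2\ne\fl_{-2}$ and $G$ is doubly transitive. Hence $G/Z(G)$ acts faithfully on $\fl$. For the rest of the chapter we calculate in $\mathrm{Aut}\,\fl$, and we put $\varepsilon=\theta_{-1}$.

\begin{lemma}\label{unipotent}
$A=\exp\ad(\fl_1+\fl_2)$ and $B=\exp\ad(\fl_{-1}+\fl_{-2})$.
\end{lemma}

\begin{proof}
Let $\widetilde A$ be the group of automorphisms $v$ of $\fl$ for which $v-1$ has only components of positive degree. Such a $v$ is determined by $\eta v$, because an automorphism fixing $\eta$ preserves the grading. Let $\xi(v)$ be the component of $\eta v$ in $\fl_1$. Then $\xi:\widetilde A\to\fl_1$ is a homomorphism. Its kernel is $J$, since $\eta\alpha_z=\eta+2e_z$. The group $\mathfrak a=\xi(A\cap\widetilde A)$ is $H$-invariant, and in particular an $\FF$-subspace.

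Let $u\in A$. By Lemma \ref{grading}(b) we can write $u=u_0v$ with a graded automorphism $u_0$ and $v\in\widetilde A$. Then $u^{-1}u^\varepsilon=v^{-1}v^\varepsilon$ lies in $A\cap\widetilde A$ and has image $-2\xi(v)$. So $\xi(v)\in\mathfrak a$, whence $v\in A$. Now $u_0\in A$ stabilises $\fl_{-2}$ and therefore fixes the point $0$. Thus $u_0=1$ and $A\le\widetilde A$.

The elements $u^{-1}u^\varepsilon$ show that for each $x\in\mathfrak a$ there is a $v\in A$ with $\xi(v)=x$ and $v^\varepsilon=v^{-1}$. It is unique, since $\varepsilon$ centralises $J$ and $J$ has no involutions. Hence $v^n=v^{\theta_n}$ for $n=1,\dots,4$. If $v=\sum v_i$ is the decomposition by degree, then
\[
\exp(n\log v)=\sum_{i=0}^4n^iv_i\qquad(n=0,\dots,4).
\]
So $\log v=v_1$. The map $v_1$ is a derivation with $\eta v_1=x$. Applying it to $[\eta,y]=jy$ for $y\in\fl_j$ gives $yv_1=[y,x]$. Thus $v=\exp\ad x$ and $A=\exp\ad(\mathfrak a+\fl_2)$.

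Finally, $\fl$ is spanned by $\fl_2$ and the $f_zu$ with $u\in A$. Hence $\fl_{-1}$ is spanned by the $[f_z,x]$ with $x\in\mathfrak a$. The element $x\mu_z=x\gamma_z^{-1}\alpha_z$ has degree $-1$, so it equals $[f_z,x]$. Therefore $\fl_{-1}=\mathfrak a\tau$ and $\mathfrak a=\fl_1$. Conjugation by $\tau$ gives the statement for $B$.
\end{proof}

\begin{lemma}\label{division}
Let $0\ne x\in\fl_1$, write $\exp\ad x=\alpha_a$, and let $\mu=\mu_a$. Then
\[
\mu^2=1,\qquad [x\mu,x]=2\eta,\qquad [\fl_1,x]=\fl_2 .
\]
\end{lemma}

\begin{proof}
Put $D=\ad x$ and write $\mu=v\alpha_av'$ with $v,v'\in B$. For $s\in\fl_{-2}$ the element $s\mu=s\alpha_av'$ has degree $2$, so $s\mu=\frac1{24}sD^4$. Hence $D^4$ maps $\fl_{-2}$ bijectively onto $\fl_2$. This proves the last assertion.

Let $v=\exp\ad(y+s)$ with $y\in\fl_{-1}$ and $s\in\fl_{-2}$. Then $\eta v=\eta-y-2s$. Since $\eta\mu=-\eta$, the element $\eta v\alpha_a+\eta$ has only components of negative degree. In degrees $0$ and $1$ this means
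\[
2\eta-yD-sD^2=0,\qquad \eta D-\tfrac12yD^2-\tfrac13sD^3=0.
\]
Apply $D$ to the first equation and subtract twice the second. We get $sD^3=0$, so $s=0$ and $[y,x]=2\eta$.

Now $\varepsilon$ inverts $\alpha_a$ and $v$. It commutes with $\mu$, because $\mu$ reverses the grading. So $\mu=\mu^\varepsilon=\mu_{-a}=\mu^{-1}$, and
\[
v^{-1}\alpha_a^{-1}v'^\varepsilon=v'^{-1}\alpha_a^{-1}v^{-1}.
\]
Both first factors map $\infty$ to $a$, so $v=v'$. Thus $a\mu=\infty v$, which means $\alpha_a^\mu=v$. Hence $x\mu=y$.
\end{proof}

\begin{lemma}\label{simple}
$\fl$ is a simple Lie algebra and a simple $G$-module.
\end{lemma}

\begin{proof}
By Lemmas \ref{lie} and \ref{unipotent}, the ideals of $\fl$ are its $G$-submodules, and they are graded. An ideal contained in $\fl_0$ centralises $\fl_2$ and all its conjugates, so it is zero. Any other ideal contains a non-zero element of $\fl_1$ or $\fl_2$. By Lemmas \ref{division} and \ref{grading} it contains $\eta$. It then contains $\fl_2$ and equals $\fl$.
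\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
If $\fl_1=0$, we halve all degrees and replace $\eta$ by $\eta/2$. In this case $\varepsilon=1$ and $e_z\mu_z=-f_z$, so the conclusions of Lemma \ref{division} hold for $x=e_z$ and $\mu=\mu_z$. We may thus assume $\fl_1\ne0$.

Choose $x$ and $\mu$ as in Lemma \ref{division}. Then $\cA=\fl_1$ is a Kantor triple system for
\[
\langle a,b,c\rangle=\tfrac12[[b\mu,a],c],
\]
and $\langle x,x,c\rangle=[\eta,c]=c$. By Theorem \ref{EKO}, $\cA$ is a structurable algebra with $\langle a,b,c\rangle=\{a,b\sigma,c\}$. Put $a_+=a$ and $a_-=-\frac12a\sigma\mu$. Then
\[
[[a_\pm,b_\mp],c_\pm]=\{a,b,c\}_\pm .
\]
Since $\fl$ is simple, it is generated by its odd part, and its even part acts faithfully on the odd part. So $\fl\cong\cK(\cA)$. By Lemma \ref{division}, for each $a\ne0$ there is $\hat a$ with $[a_+,\hat a_-]=\eta$. Hence $\cA$ is a division algebra, and $G$ is structurable by Lemma \ref{unipotent}.
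\end{proof}

\chapter{The construction of a module}

We return to the hypotheses and notation of Section 2.2.

\begin{prop}\label{module}
There is a $kG$-module $V$ on which $J$ acts faithfully and which satisfies $[V,J,J,J]=0$.
\end{prop}

\begin{proof}
An element $g\in G\setminus BH$ lies in $BnB$ for a unique $n\in N\setminus H$. For $y\in J^\#$ define $\varphi_y:G\to J$ by
\[
\varphi_y(g)=y\tau n\quad\text{for }g\in BnB,\qquad \varphi_y(g)=0\quad\text{for }g\in BH.
\]
Let $G$ act on functions by $(\varphi q)(g)=\varphi(gq^{-1})$, and let $V$ be the $k$-span of all $\varphi_yq$. The function $\varphi_yq$ vanishes at $g$ if and only if $0g=0q$. Hence $J$ acts faithfully on $V$.

It remains to show that $z\mapsto\varphi_y(g\alpha_zq^{-1})$ has degree at most $2$ on $J$ for all $g,q\in G$. The function $\varphi_y$ is invariant under $B$ on both sides, so this map is constant if $0g=\infty$ or $0q=\infty$. Otherwise $g\in Bh\alpha_a$ and $q\in Bh'\alpha_b$ with $h,h'\in H$ and $a,b\in U$. As $J$ is central,
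\[
\varphi_y(g\alpha_zq^{-1})=y\,(\tau h\tau^{-1})\;d(a-b+z)\;h'^{-1}.
\]
This has degree at most $2$ by Propositions \ref{noncomm} and \ref{comm}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
Regard the module of Proposition \ref{module} as a module over the prime field. By Main Theorem \ref{M2}, $G$ is structurable. Lemmas \ref{unipotent} and \ref{division} show that $A/J$ is abelian and that $J=Z(A)$. The action of $\theta_2$ gives $A=[A,H]$, so $G$ is perfect. By Iwasawa's criterion, $G/Z(G)$ is simple.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
Assume (b), and let $\fl$ be as in Chapter 6, with its original grading. For $x\in\fl$ define $\hat x:G\to J$ by letting $e_{\hat x(g)}$ be the component of $xg$ in $\fl_2$. The map $x\mapsto\hat x$ is injective by Lemma \ref{simple}. For $x=e_zq$ with $q\in G$, we have $\hat x(g)=zh$ if $qg\in AhB$ with $h\in H$, and $\hat x(g)=0$ otherwise. This is $k$-linear in $z$.

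So $\fl$ becomes a $kG$-module with $\lambda e_z=e_{\lambda z}$. The operators $\ad(e_zq)=\log\alpha_z^q$ are $k$-linear, and hence $\fl$ is a Lie algebra over $k$. For $x\in\fl_1$ we have
\[
x\mu_{\lambda1}=[f_{\lambda1},x]=\lambda^{-1}x\mu_1 .
\]
As $\mu_{\lambda1}^2=\mu_1^2=\varepsilon$, the map $\mu_1^{-1}\mu_{\lambda1}$ acts on $A/J\cong\fl_1$ as the scalar $\lambda$. By (b), $\fl_1$ is finite-dimensional over $k$, and so is $\fl$. Thus $\cA$ is a finite-dimensional central structurable division algebra over the centroid of $\fl$. Theorem \ref{BDS} gives (a).

Assume (a), and let $k$ be the ground field. Let $J$ be the root group of the longest positive relative root. It is central in $A$, and $H$ acts $k$-linearly on it. Together with the opposite root group it generates a semisimple subgroup of relative rank one with abelian unipotent subgroups. By Theorem \ref{BDS}, the Moufang set of this subgroup comes from a structurable division algebra with trivial involution, that is, from a Jordan division algebra. So $J$ is a finite-dimensional Jordan kernel. The elements $\mu_1^{-1}\mu_{\lambda1}$ are the values of the corresponding coroot, and they act as the scalars on the finite-dimensional space $A/J$.
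\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Segev's theorem \cite{Se}, $J=Z(A)$ is special.

In case (a), the Moufang set induced on $J$ has an abelian Hua subgroup. By \cite[Theorem 6.1]{DW} it is the projective line over a field $K$. The group $H$ commutes with the multiplications by squares, so it acts $K$-linearly.

In case (b), let $k$ be the given subfield. We use the main theorem of \cite{G2}: a special Moufang set with torsion-free abelian root groups comes from a Jordan division algebra if the root group is finite-dimensional over a field of endomorphisms commuting with the Hua subgroup. So $J$ is a Jordan division algebra. The field $k$ commutes with all $Q_z$ and therefore lies in its centre.

In both cases Main Theorem \ref{M1} applies.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(a)] If $J$ is a field and $A\ne J$, then $\cA$ has skew-dimension one over $J$ and so defines a Freudenthal triple system. Gr\"uninger obtains these groups from a cubic module in \cite[Main Theorem 3]{G1}.
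\item[(b)] Proposition \ref{reflection} holds for Jordan kernels of any dimension. We do not know whether the finiteness condition in Main Theorem \ref{M1} can be removed. By Main Theorem \ref{M2} and the proof of Proposition \ref{module}, it would suffice to show that $z\mapsto d(b+z)$ always has degree at most $2$.
\end{enumerate}
\end{remark}

\backmatter
\end{document}
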